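\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}[theorem]{Main Theorem}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\fm{\mathfrak{m}}
\def\sm{\setminus}
\def\lk{\operatorname{lk}}
\def\coker{\operatorname{coker}}
\def\rank{\operatorname{rank}}
\def\gt{g^{\mathrm{top}}_m}
\def\gs{g^{\mathrm{smooth}}_m}

\begin{document}

\title[Optimal genus bounds for cobordisms]{Optimal genus bounds for cobordisms to weakly split links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Friedl and Powell gave the lower bound $\lfloor m/2\rfloor$ for the genus of a locally flat cobordism from a link with non-zero Alexander polynomial to a weakly $m$--split link. We refine their inequality and obtain the bound $\lceil m(m-1)/4\rceil$ for generic algebraically split links with at least $m^2$ components. For $m\neq 4$ we prove that no link requires a larger finite genus, and for every $m$ we determine which minimal genera occur. Our method also answers a question of Bosman, Davis, Martin and Vance on crossing changes to boundary links.
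\end{abstract}

\maketitle

\section{Introduction}

Links in this paper lie in $S^3$ and are smooth, oriented and ordered. By a \emph{cobordism} from a $k$--component link $L$ to a $k$--component link $J$ we mean a disjoint union $C$ of compact connected oriented surfaces $C_1,\dots,C_k$, properly embedded in $S^3\times[0,1]$, with $\partial C_i=L_i\times\{0\}\sqcup -J_i\times\{1\}$. We consider both smooth and \emph{topological}, that is locally flat, cobordisms. The genus of $C$ is the sum of the genera of the $C_i$. A link is \emph{weakly $m$--split} if it bounds a union of $m$ disjoint connected oriented surfaces in $S^3$, none of which is closed. Links that split into $m$ parts and $m$--component boundary links are examples. We always assume that $m\geq 2$.

Pardon \cite{Pa12} used Lee homology to bound the genus of a smooth cobordism from a Khovanov--thin link to a split link; see also Cavallo \cite{Ca14}. Friedl and Powell \cite{FP14} generalised his result by means of the one--variable Alexander polynomial $\Delta_L$.

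\begin{theorem}[Friedl--Powell]\label{thm:FP}
If $\Delta_L\neq0$, then no topological cobordism from $L$ to a weakly $m$--split link has genus less than $\lfloor m/2\rfloor$.
\end{theorem}

Their proof compares the ranks of the Alexander modules at the two ends. Conway, Nagel and Toffoli \cite{CNT17}, following Powell \cite{Pow16}, later added a multivariable signature term to this comparison. Their inequality concerns two given links. When it is combined with the known estimate $m-1$ for the nullity of a weakly $m$--split link, it returns $\lfloor m/2\rfloor$ again.

Let $\gt(L)$ and $\gs(L)$ denote the least genus of a cobordism, in the respective category, from $L$ to some weakly $m$--split link. We set them equal to $\infty$ if there is no such cobordism. We are not aware of an earlier lower bound for these numbers that grows faster than linearly in $m$, nor, for $m\ge3$, of an upper bound that is independent of $L$. We will see that both problems are governed by
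\[
\Gamma(m):=\begin{cases}\left\lceil \frac{m(m-1)}{4}\right\rceil& m\neq4,\\[1mm] 4&m=4.\end{cases}
\]

A link is \emph{algebraically split} if its pairwise linking numbers vanish. The triple linking numbers $\bar\mu_{ijl}$, $i<j<l$, of such a link can be arbitrary integers. We say that a statement holds for \emph{generic} algebraically split $k$--component links if it holds whenever these integers lie outside the zero set of a fixed non-zero polynomial.

\begin{maintheorem}\label{mainthm}\leavevmode
\begin{enumerate}
\item If $k\geq m^2$, then generic algebraically split $k$--component links $L$ satisfy
\[\gt(L)\geq\left\lceil \tfrac{m(m-1)}{4}\right\rceil.\]
\item Every link $L$ with $\gt(L)<\infty$ satisfies $\gs(L)\leq\Gamma(m)$.
\item The finite values of $\gt$ on links with non-zero Alexander polynomial are exactly the integers $g$ with
\[\left\lfloor \tfrac m2\right\rfloor\leq g\leq\Gamma(m).\]
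The same is true of $\gs$.
\end{enumerate}
\end{maintheorem}

The bound in (1) exceeds that of Theorem \ref{thm:FP} for every $m\geq3$, and by (2) it is an equality for $m\neq 4$. Both it and Theorem \ref{thm:FP} follow from one inequality, Theorem \ref{thm:lower}, in which the rank of the Alexander module is replaced by a count of relations. Part (2) is proved by constructing a model cobordism and transporting it to the given link by surgery.

The same construction applies to crossing changes.

\begin{theorem}\label{thm:crossing}
Every link $L$ with $\gt(L)<\infty$ can be made weakly $m$--split by at most $m(m-1)$ crossing changes, and for some such links no smaller number suffices. In particular, every algebraically split $m$--component link can be turned into a boundary link by at most $m(m-1)$ crossing changes.
\end{theorem}

Bosman, Davis, Martin and Vance \cite[Section 1]{BDMV26} ask whether the number of crossing changes in the last statement can be bounded in terms of $m$ alone. They also pose the weaker question in which one only wants to kill all Milnor invariants. Theorem \ref{thm:crossing} answers both. They had obtained the bound $m^2$ for reaching a $C_n$--trivial link, for any fixed $n$. The case of two--component links is due to Amundsen, Anderson, Davis and Guyer \cite{AADG19}.

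\section{Proof of the main theorem}

\subsection{Preliminaries on colourings and Alexander modules}

Homology has integer coefficients unless others are shown. Let $Y_L$ be the exterior of a $k$--component link $L$. We identify $H_1(Y_L)$ with $\Z^k$, so that the meridians form the standard basis $e_1,\dots,e_k$. Let $F_k$ be the free group on $x_1,\dots,x_k$, and write $\bar y\in\Z^k$ for the class of $y\in F_k$.

A \emph{colouring} is a surjection $c\colon\{1,\dots,k\}\to\{1,\dots,m\}$. Put $H:=\Z^m$. We also write $c$ for the induced maps $F_k\to F_m$ and $\Lambda^n\Z^k\to\Lambda^nH$. The sublink of colour $a$ is denoted by $L^a$, and $\phi$ denotes the composite $\pi_1(Y_L)\to\Z^k\to H$. Homomorphisms to $H$ are identified with maps to the torus $T^m$, and $H_n(T^m)$ with $\Lambda^nH$.

We call $c$ \emph{balanced} for $L$ if $\lk(L_i,L^a)=0$ whenever $a\neq c(i)$. Equivalently, each $L_i$ has a longitude $\lambda_i$, necessarily unique, with $\phi(\lambda_i)=0$. In this case, for $S\subset\{1,\dots,k\}$, let $Y_L^S$ be the Dehn filling of $Y_L$ along the $\lambda_i$ with $i\in S$, and let $M_L$ be the filling along all the $\lambda_i$. The map $\phi$ extends over these manifolds, and we set
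\[\mu_c(L):=\phi_*[M_L]\in\Lambda^3H.\]

If $L$ is algebraically split, then every colouring is balanced and $M_L$ is the zero surgery. The identity colouring gives a class $\mu(L)\in\Lambda^3\Z^k$, and $\mu_c(L)=c(\mu(L))$. The coefficients of $\mu(L)$ are the triple cup products of $M_L$, so up to an overall sign they are the triple linking numbers of $L$ (see \cite{Por80,CGO01}). We write $\iota_\xi$ for contraction with a linear form $\xi$, and $\iota_i$ for contraction with the $i$--th coordinate $e_i^*$.

A link $J$ is \emph{$c$--split} if there are disjoint connected oriented surfaces $\Sigma_1,\dots,\Sigma_m$ with $\partial\Sigma_a=J^a$. Thus $J$ is weakly $m$--split precisely when it is $c$--split for some $c$. Let $W$ be a wedge of $m$ circles, with $\pi_1(W)=F_m$. The first lemma adapts the classical characterisation of boundary links \cite{Gu72}.

\begin{lemma}\label{lem:split}\leavevmode
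\begin{enumerate}
\item If $J$ is $c$--split, then $c$ is balanced for $J$, and $\phi\colon M_J\to T^m$ factors up to homotopy through $W\subset T^m$. In particular $\mu_c(J)=0$.
\item If some homomorphism $\pi_1(Y_J)\to F_m$ sends a meridian of $J_i$ to a conjugate of $x_{c(i)}$ for every $i$, then $J$ is $c$--split.
\end{enumerate}
\end{lemma}

\begin{proof}
The Pontryagin--Thom construction on $\Sigma_1,\dots,\Sigma_m$ gives a map $Y_J\to W$ that induces $\phi$. It kills the longitudes cut out by the surfaces, since these can be pushed off the surfaces. This proves (1).

For (2), realise the homomorphism by a map $Y_J\to W$. The centraliser of $x_a$ is generated by $x_a$. After a homotopy, the map therefore fibres the $i$--th boundary torus over the $c(i)$--th circle, with degree one on the meridian. The fibres are longitudes. Preimages of one regular value on each circle give disjoint oriented surfaces bounded by $J^1,\dots,J^m$. Discard any closed components. The remaining union does not separate $S^3$, so components of the same colour can be joined by tubes compatible with the orientations.
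\end{proof}

Let $R$ be the localisation of $\Q[H]$ at its augmentation ideal, and let $\fm$ be the maximal ideal of $R$. Suppose that $Z$ has the homotopy type of a finite connected complex and carries an epimorphism $\phi\colon\pi_1(Z)\to H$. Its localised Alexander module is $A(Z):=H_1(Z,*;R)$. The boundary map to $H_0(*;R)=R$ is a surjection
\[\partial\colon A(Z)\to\fm.\]
The pair $(A(Z),\partial)$ depends functorially on $(\pi_1(Z),\phi)$. Define $\rho(Z)$ to be the least $n$ for which $\partial$ admits a factorisation
\begin{equation}\label{eq:factor}
A(Z)\to Q\to\fm,\qquad Q=\coker(R^n\to R^m).
\end{equation}
The Koszul presentation of $\fm$ shows that $\rho(Z)\leq\binom m2$.

As in \cite{FP14}, put $r(L):=\dim_{\Q(t)}H_1(Y_L;\Q(t))$, where every meridian acts as $t$. The condition $\Delta_L\neq0$ is equivalent to $r(L)=0$.

\begin{lemma}\label{lem:rho}
Let $c$ be balanced for $L$, and let $S\subset\{1,\dots,k\}$.
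\begin{enumerate}
\item We have $\rho(Y_L^S)\geq m-1-r(L)$.
\item We have $\rho(Y_L^S)\geq\rank\phi_*H_2(Y_L^S)$.
\item If $L$ is algebraically split, then $\phi_*H_2(Y_L^S)\subset\Lambda^2H$ contains $c(\iota_i\mu(L))$ for every $i\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replace $Y_L^S$ by a homotopy equivalent finite complex $Z$ with one vertex. Then $A(Z)$ is the cokernel of $C_2(Z;R)\to C_1(Z;R)$. Fix a factorisation \eqref{eq:factor}.

(1) The space $Q/\fm Q$ has dimension at most $m$ and surjects onto $\fm/\fm^2\cong\Q^m$, so this surjection is an isomorphism. By Nakayama's lemma, $A(Z)\to Q$ is onto. Sending each generator of $H$ to $t$ defines a ring homomorphism $R\to\Q(t)$. The space $A(Z)\otimes_R\Q(t)=H_1(Z,*;\Q(t))$ is a quotient of $H_1(Y_L,*;\Q(t))$, which has dimension $r(L)+1$. Hence
\[r(L)+1\geq\dim (Q\otimes_R\Q(t))\geq m-n.\]

(2) Extend the presentation of $Q$ to a free resolution $\dots\to D_2\to D_1$ with $D_1=R^m$ and $D_2=R^n$. Append $D_0=R$ by way of $Q\to\fm\subset R$. The complex $C_*(T^m;R)$ is a free resolution of $R/\fm=\Q$. The maps in \eqref{eq:factor} therefore lift to chain maps
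\[C_*(Z;R)\to D_*\to C_*(T^m;R)\]
that are the identity in degree zero, and the composite is chain homotopic to the map induced by $\phi$. It follows that $\phi_*\colon H_2(Z;\Q)\to H_2(T^m;\Q)$ factors through $H_2(D_*\otimes_R\Q)$, whose dimension is at most $n$.

(3) A Seifert surface for $L_i$ that misses the other components closes up in $Y_L^S$. In $M_L$ the closed surface is dual to $e_i^*$. By naturality of the cap product, its image in $H_2(T^k)$ is $\pm\iota_i\mu(L)$.
\end{proof}

\subsection{Cobordisms and relations in Alexander modules}

Here are our two technical results. The first is the lower bound.

\begin{theorem}\label{thm:lower}
Let $C$ be a topological cobordism of genus $g$ from $L$ to a $c$--split link. Let $S$ be the set of $i$ for which $C_i$ is an annulus, so that $|S|\geq k-g$. Then $c$ is balanced for $L$, and
\[2g\geq\rho(Y_L^S).\]
Moreover, there are standard basis vectors $u_1,\dots,u_g$ of $H$ and vectors $v_j,w_j\in H$ such that
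\[\mu_c(L)=\sum_{j=1}^g u_j\wedge v_j\wedge w_j\]
and such that $\phi_*H_2(Y_L^S)$ lies in the subgroup generated by the $2g$ elements $u_j\wedge v_j$ and $u_j\wedge w_j$.
\end{theorem}

\begin{theorem}\label{thm:upper}
If $c$ is balanced for $L$, then there is a smooth cobordism of genus $\Gamma(m)$ from $L$ to a $c$--split link.
\end{theorem}

When applying Theorem \ref{thm:lower} we have to allow for every possible $c$ and $S$. Call $\tau\in\Lambda^3\Z^k$ \emph{$c$--full} over a field $\F$ if, for every $S$ with $|S|>k-\Gamma(m)$, the elements $c(\iota_i\tau)$ with $i\in S$ span $\Lambda^2\F^m$.

\begin{lemma}\label{lem:full}
If $k\geq m^2$, then for each colouring $c$ there is a class $\tau_c\in\Lambda^3\Z^k$ that is $c$--full over $\Q$ and satisfies $c(\tau_c)=0$.
\end{lemma}

\begin{proof}
Renumber so that $c(a)=a$ for $a\leq m$, and regard $H$ as a subgroup of $\Z^k$. Choose $\omega_{m+1},\dots,\omega_k\in\Lambda^2H$ such that any $\binom m2$ of them are linearly independent; rows of a Vandermonde matrix will do. Put
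\[\tau_c:=\sum_{i>m}(e_i-e_{c(i)})\wedge\omega_i.\]
Then $c(\tau_c)=0$, and $c(\iota_i\tau_c)=\omega_i$ for $i>m$. Since $k-m\geq2\binom m2$ and $\Gamma(m)\leq\binom m2$, each relevant $S$ contains at least $\binom m2$ indices greater than $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}, given Theorems \ref{thm:lower} and \ref{thm:upper}]
For each colouring $c$ and each $S$ with $|S|>k-\Gamma(m)$, take the sum of the squares of the $\binom m2\times\binom m2$ minors of the matrix with columns $c(\iota_i\tau)$, $i\in S$. This polynomial in $\tau$ is non-zero by Lemma \ref{lem:full}. If $\mu(L)$ is not a zero of the product of all these polynomials, then $\mu(L)$ is $c$--full over $\Q$ for every $c$. Now consider a cobordism of genus $g$ from $L$ to a $c$--split link. Either $g\geq\Gamma(m)$, or else Theorem \ref{thm:lower} and Lemma \ref{lem:rho}(2),(3) give $2g\geq\binom m2$. This proves (1).

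If $\gt(L)$ is finite, then $L$ has a balanced colouring by Theorem \ref{thm:lower}, and (2) follows from Theorem \ref{thm:upper}.

If also $\Delta_L\neq0$, then Theorem \ref{thm:lower} and Lemma \ref{lem:rho}(1) give $2\gt(L)\geq m-1$. Thus only the values listed in (3) can occur. Links realising all of them are constructed in Section \ref{sec:realise}.
\end{proof}

\begin{remark}\leavevmode
\begin{enumerate}
\item The generic growth is quadratic for every $k\geq m$. Indeed, $u_j\wedge v_j\wedge w_j$ depends on $v_j$ and $w_j$ only modulo $u_j$. So Theorem \ref{thm:lower} places $\mu_c(L)$ in the image of one of finitely many polynomial maps $\Q^{2(m-1)g}\to\Lambda^3\Q^m$. Counting dimensions gives $\gt(L)\geq m(m-2)/12$ for generic algebraically split $L$. For $k=m$, where the targets are the boundary links, we do not determine the exact maximum of $\gt$.
\item The comparison of $2g$ with the rank of $H_2(T^m)$ also underlies the genus bound of Ito and Nakamura \cite{IN13} for closed surface links with abelian group.
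\end{enumerate}
\end{remark}

\subsection{Proof of Theorem \ref{thm:lower}}

For the moment let $C$ be any topological cobordism of genus $g$ from $L$ to a link $J$ for which $c$ is balanced. It has a normal bundle \cite[Section 9.3]{FQ90}; let $X_C$ be its exterior. The inclusions of $Y_L$ and $Y_J$ into $X_C$ induce isomorphisms on $H_1$ that match up the meridians \cite[Lemma 2.4]{FP14}. Hence $\phi$ extends over $X_C$.

Trivialise the normal circle bundle as $C\times S^1$ in such a way that $J_i\times\{1\}$ is the longitude $\lambda_i$ of $J_i$. The curve $L_i\times\{1\}$ is homologous to it, and so is also killed by $\phi$. Thus $c$ is balanced for $L$, and $L_i\times\{1\}$ is the longitude $\lambda_i$ of $L_i$.

Choose $g$ disjoint pairs of oriented simple closed curves $\alpha_j,\beta_j\subset C_{i_j}$, with $\alpha_j$ meeting $\beta_j$ transversely in one point. Set
\[u_j:=e_{c(i_j)},\qquad v_j:=\phi(\alpha_j\times\{1\}),\qquad w_j:=\phi(\beta_j\times\{1\}).\]

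\begin{lemma}\label{lem:cob}\leavevmode
\begin{enumerate}
\item The group $H_n(X_C,Y_J)$ vanishes for $n\neq2$. For $n=2$ it is free abelian on the tori $\alpha_j\times S^1$ and $\beta_j\times S^1$.
\item If the intersections $\alpha_j\cap\beta_j$ are given the appropriate sign, then
\[\mu_c(L)-\mu_c(J)=\sum_{j=1}^gu_j\wedge v_j\wedge w_j.\]
\end{enumerate}
\end{lemma}

\begin{proof}
The acyclic pair $(S^3\times[0,1],S^3\times\{1\})$ is the union of $(X_C,Y_J)$ and $(C,J)\times D^2$ along $(C,J)\times S^1$. By the Mayer--Vietoris sequence, the product with $[S^1]$ is an isomorphism $H_{n-1}(C,J)\to H_n(X_C,Y_J)$. The curves $\alpha_j,\beta_j$ form a basis of $H_*(C,J)$, which proves (1).

For (2), attach solid tori to $X_C$ along the $2k$ tori $\partial C\times S^1$, killing the longitudes. The map to $T^m$ extends. The resulting space contains $M_L$, $M_J$ and $\widehat C\times S^1$, where $\widehat C$ is $C$ capped off with discs. In its third homology, $[M_L]-[M_J]\pm[\widehat C\times S^1]$ equals $\pm[\partial X_C]=0$. Finally, $\phi_*[\widehat C\times S^1]=\pm\sum_j u_j\wedge v_j\wedge w_j$.
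\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Now suppose that $J$ is $c$--split. We have seen that $c$ is balanced for $L$, and the formula for $\mu_c(L)$ follows from Lemmas \ref{lem:split}(1) and \ref{lem:cob}(2).

Let $f\colon Y_J\to W$ be the map from Lemma \ref{lem:split}(1), and put $Z:=X_C\cup_fW$. Compact manifolds have the homotopy type of finite complexes, so $Z$ does too. The map $\phi$ extends over $Z$, and $H_*(Z,W)=H_*(X_C,Y_J)$. The composite $H_1(W)\to H_1(Z)\to H$ is an isomorphism. By Lemma \ref{lem:cob}(1) and the exact sequence of $(Z,W)$, it follows that $H_1(Z)\cong H$, and that $H_2(Z)$ is free on the $2g$ tori $\alpha_j\times S^1$ and $\beta_j\times S^1$.

Since $R$ is local, $C_*(Z,*;R)$ is chain equivalent to a free complex whose differentials vanish modulo $\fm$. The ranks of that complex are the Betti numbers of $(Z,*)$. Hence $A(Z)$ has a presentation with $m$ generators and $2g$ relations.

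For $i\in S$, the annulus $C_i\times\{1\}$ is a homotopy between the longitudes of $L_i$ and $J_i$, and the latter is killed by $f$. Therefore $\pi_1(Y_L)\to\pi_1(Z)$ descends to a homomorphism $\pi_1(Y_L^S)\to\pi_1(Z)$ over $H$. This gives a factorisation $A(Y_L^S)\to A(Z)\to\fm$ of $\partial$, and so $\rho(Y_L^S)\leq2g$.

The same homomorphism shows that $H_2(Y_L^S)\to\Lambda^2H$ factors through the group homology $H_2(\pi_1(Z))$, which is a quotient of $H_2(Z)$. The generating tori of $H_2(Z)$ map to $\pm u_j\wedge v_j$ and $\pm u_j\wedge w_j$. This proves the last assertion.
\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}

Let $U$ be the $k$--component unlink, with $\pi_1(Y_U)=F_k$. A \emph{modification} of $U$ consists of a union $B$ of disjoint balls $B_1,\dots,B_s\subset S^3$ and a $k$--component link $L'$, subject to two conditions. First, $L'_i\sm B=U_i\sm B$ as oriented manifolds for every $i$. Second, each of $U$ and $L'$ meets each ball in a trivial two--string tangle.

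Put $E:=S^3\sm(U\cup\operatorname{int}B)$. Let $\delta_l\subset\partial B_l$ be the boundary of a disc in $B_l$ that separates the two strings of $L'$. Up to collars, each of $S^3\sm U$ and $S^3\sm L'$ is obtained from $E$ by attaching one $2$--handle for every ball. In the case of $L'$ the attaching curves are the $\delta_l$. In particular the composite
\[\theta\colon\pi_1(E)\to F_k\xrightarrow{\ c\ }F_m\]
is onto, and $\pi_1(Y_{L'})$ is the quotient of $\pi_1(E)$ by the $\delta_l$. We call the images of the $\delta_l$ in $F_k$ the \emph{relators} of the modification. They are defined up to conjugation and inversion. Put
\[G_c:=F_m/\langle\!\langle\theta(\delta_1),\dots,\theta(\delta_s)\rangle\!\rangle.\]

The cycle $U_i-L_i'$ lies in $B$, so loops in $E$ link $U_i$ and $L'_i$ equally often. Hence the abelianisation of $\theta$ is the restriction of $\phi\colon\pi_1(Y_{L'})\to H$, and $G_c$ has abelianisation $H$.

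We will use both extreme possibilities for $G_c$. If all $\theta(\delta_l)$ are trivial, then $\theta$ descends to $\pi_1(Y_{L'})$, and $L'$ is $c$--split by Lemma \ref{lem:split}(2). If $G_c$ is abelian, then the modification can be transported to other links, as follows.

\begin{proposition}\label{prop:transport}
Let $(B,L')$ be a modification for which $G_c$ is abelian, and let $L$ be a $k$--component link. Suppose that $c$ is balanced for $L$ and $L'$, and that $\mu_c(L)=\mu_c(L')$. Then a neighbourhood of $U\cup B$ has an orientation--preserving smooth embedding in $S^3$ that takes $L'$ to $L$ and takes $U$ to a $c$--split link.
\end{proposition}

The proof needs the following surgery description. The argument for it is that of Cochran, Gerges and Orr \cite{CGO01} for closed manifolds. Bordism of link exteriors over a torus is studied in \cite{DNOP17}.

\begin{lemma}\label{lem:surgery}
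Let $c$ be balanced for $L$ and $L'$, with $\mu_c(L)=\mu_c(L')$. Then there is a framed link $K\subset Y_{L'}$, with all components in $\ker\phi$, such that surgery on $K$ turns $(S^3,L')$ into $(S^3,L)$.
\end{lemma}

\begin{proof}
Identify $\partial Y_L$ with $\partial Y_{L'}$ by matching the meridians and the longitudes $\lambda_i$. The identification extends over the filling solid tori, and we may assume that the maps $M_L\to T^m$ and $M_{L'}\to T^m$ agree on them. The resulting map $Y_L\cup-Y_{L'}\to T^m$ represents $\mu_c(L)-\mu_c(L')=0$ in $H_3(T^m)\cong\Omega_3^{SO}(T^m)$. So there is a connected smooth oriented cobordism over $T^m$, relative to the boundary, from $Y_{L'}$ to $Y_L$.

Give this cobordism a handle decomposition without $0$-- and $4$--handles. Since $\pi_1(Y_{L'})\to H$ is onto, the core of each $1$--handle can be completed, by an arc in a collar of $Y_{L'}$, to a circle that is null--homotopic in $T^m$. Surgery on this circle trades the $1$--handle for a $2$--handle, and the map to $T^m$ extends over the result. Working from $Y_L$, we trade the $3$--handles in the same way.

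Let $K$ be the attaching link of the $2$--handles. Its components lie in $\ker\phi$, and surgery on it turns $Y_{L'}$ into $Y_L$, preserving the oriented meridians. The lemma follows by filling along the meridians.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:transport}]
Take $K$ as in Lemma \ref{lem:surgery}. Isotope it in $S^3\sm L'$ off the cocores of the $2$--handles attached along the $\delta_l$, and hence into the interior of $E$.

If $\gamma$ is a component of $K$, then $\theta(\gamma)\in[F_m,F_m]$. Since $G_c$ is abelian and $\theta$ is onto, there is a product $d$ of conjugates of the $\delta_l^{\pm1}$ in $\pi_1(E)$ with $\theta(\gamma d)=1$. Multiplication of $\gamma$ by one such conjugate is realised by sliding $\gamma$ over the $l$--th handle along a suitable arc in $E$ that avoids the rest of $K$. These slides are isotopies of the framed link $K$ in $S^3\sm L'$. We may therefore assume that $\theta$ kills every component of $K$.

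Now perform the surgery. It leaves a neighbourhood of $U\cup B$ untouched, and the resulting manifold is $S^3$, with $L'$ taken to $L$. Let $J$ be the image of $U$. The homomorphism
\[\pi_1(S^3\sm(U\cup K))\to F_k\to F_m\]
kills both the meridians and the longitudes of $K$, so it descends to $\pi_1(Y_J)$. It sends each meridian of $J_i$ to a conjugate of $x_{c(i)}$. By Lemma \ref{lem:split}(2), $J$ is $c$--split.
\end{proof}

It remains to find economical models. A \emph{system} on $n$ letters is a finite list of triples $(x_i;y,z)$ with $y,z\in F_n$. Its \emph{relators} are the commutators $[x_i,y]$ and $[x_i,z]$, and its \emph{trivector} is $\sum e_i\wedge\bar y\wedge\bar z\in\Lambda^3\Z^n$, summed over the list.

\begin{lemma}\label{lem:bands}
Given a system of $g$ triples on $k$ letters, there are algebraically split links $U=L(0),L(1),\dots,L(g)$ with the following properties.
\begin{enumerate}
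\item Each $L(j)$ arises from a modification $(B,L(j))$ of $U$ whose relators are those of the first $j$ triples.
\item For $j\geq1$, a smooth cobordism of genus one, contained in $(U\cup B)\times[0,1]$, joins $L(j)$ to $L(j-1)$.
\item The class $\mu(L(j))$ is the trivector of the first $j$ triples.
\end{enumerate}
\end{lemma}

\begin{proof}
For each triple $(x_i;y,z)$ choose a short subarc of $U_i$ next to the based meridian $x_i$. Attach two bands to this subarc, compatibly with its orientation and with alternating feet. Choose them so that their cores, closed up near the subarc, represent $y$ and $z$. We take all bands to be disjoint and to meet $U$ only in their feet. The first band move of a pair splits the $i$--th component in two, and the second joins the pieces again. Thus each pair defines a cobordism of genus one.

Let $L(j)$ be the result of the first $j$ pairs of band moves, and let $B$ be a thin neighbourhood of the bands involved. In each ball, the disc separating the new strings contains the core of the band and is perpendicular to the band. It meets $U$ at the two ends of the core, with opposite signs. Its boundary therefore represents $[x_i,y]$ or $[x_i,z]$. This proves (1) and (2).

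The two closed-up cores meet once on the cobordism, and their push-offs have homology classes $\bar y$ and $\bar z$ modulo $e_i$. We choose the directions of the cores so that their intersection has the sign required in Lemma \ref{lem:cob}(2). That lemma, applied to the identity colouring, gives (3).
\end{proof}

Call a system on $n$ letters \emph{abelian} if its relators normally generate $[F_n,F_n]$. In that case
\begin{equation}\label{eq:span}
\text{the elements $e_i\wedge\bar y$ and $e_i\wedge\bar z$ generate $\Lambda^2\Z^n$,}
\end{equation}
because $\Lambda^2\Z^n=[F_n,F_n]/[F_n,[F_n,F_n]]$.

\begin{lemma}\label{lem:systems}
Every $\tau\in\Lambda^3\Z^m$ is the trivector of an abelian system of $\Gamma(m)$ triples on $m$ letters.
\end{lemma}

\begin{proof}
For $m=2$ take $(x_1;x_2,1)$. For $m=3$ take $(x_1;x_2,x_3)$ and $(x_2;x_3,x_1^s)$, with trivector $(1+s)\,e_1\wedge e_2\wedge e_3$.

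\smallskip
\emph{Five letters.} Take indices modulo $5$, and consider the triples
\[(x_0;\,x_1x_4^{q},\,x_2x_3^{r_0}x_4^{s_0}),\qquad (x_i;\,x_{i+1},\,x_{i+2}x_{i+3}^{r_i}x_{i+4}^{s_i})\quad(i=1,2,3,4),\]
where $r_4=0$ and the other exponents are arbitrary integers. The first relators of the last four triples give $[x_i,x_{i+1}]=1$ for $i\neq0$. The relator $[x_0,x_1x_4^q]$ then gives this for $i=0$ too. The other five relations reduce to $[x_i,x_{i+2}x_{i+3}^{r_i}]=1$. Reading them in the order $i=4,1,3,0,2$ shows that
\[[x_4,x_1],\quad[x_1,x_3],\quad[x_3,x_0],\quad[x_0,x_2],\quad[x_2,x_4]\]
are trivial. So the system is abelian.

The elements $\sigma_i=e_i\wedge e_{i+1}\wedge e_{i+2}$ and $\sigma'_i=e_i\wedge e_{i+1}\wedge e_{i+3}$ form a basis of $\Lambda^3\Z^5$. The trivector of the system is
\[\sum_{i=0}^3r_i\sigma'_i-q\sigma'_4+\sum_{i=0}^4(1+s_{i+1})\sigma_i-qr_0\sigma_3 .\]
Choosing first $q$ and the $r_i$, and then the $s_i$, we obtain any $\tau$.

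\smallskip
\emph{Adding a letter.} Call a triple \emph{short} if it has the form $(x_i;x_j,1)$ with $i\neq j$. For $m\geq5$ we prove the lemma by induction, together with the extra assertion that one triple can be taken to be short when $\binom m2$ is odd. The same step will deduce the case $m=4$ from the case $m=3$.

Let $m=n+1$ with $n=3$ or $n\geq5$, and name the letters $x_0,x_1,\dots,x_n$. Write $\tau=\tau'+e_0\wedge\omega$ with $\tau'\in\Lambda^3\Z^n$ and $\omega\in\Lambda^2\Z^n$, and take a system for $\tau'$ on $x_1,\dots,x_n$. To \emph{adjust} one of its triples $(x_i;y,z)$ is to replace it by $(x_i;yx_0^s,zx_0^{s'})$. This changes the trivector by
\begin{equation}\label{eq:adjust}
e_0\wedge(s'\,e_i\wedge\bar y-s\,e_i\wedge\bar z).
\end{equation}
It has no effect on the relations once $x_0$ is known to be central.

Suppose first that $n=3$ or that $\binom n2$ is even. Add the $\lceil n/2\rceil$ triples
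\[(x_0;x_1,x_2),\ (x_0;x_3,x_4),\ \dots,\]
ending with the short triple $(x_0;x_n,1)$ if $n$ is odd. They make $x_0$ central, so the enlarged system is abelian however the old triples are adjusted. By \eqref{eq:span} and \eqref{eq:adjust}, suitable adjustments make the trivector equal to $\tau$. The number of triples is $\Gamma(n)+\lceil n/2\rceil=\Gamma(n+1)$. If $\binom{n+1}2$ is odd, then $n$ is odd and we have a short triple.

Suppose next that $\binom n2$ is odd and $n\geq6$. Renumber so that the short triple is $(x_n;x_1,1)$. With $h=\lfloor n/2\rfloor$ and $q\in\Z$, add the $h$ triples
\[(x_0;x_1,x_2x_n^q),\ (x_0;x_3,x_4),\ \dots,\ (x_0;x_{2h-1},x_{2h}).\]
Keep the short triple if $n$ is even, and replace it by $(x_n;x_1,x_0)$ if $n$ is odd. In both cases $x_0$ commutes with $x_n$, and then with every letter. So the system is abelian however the other old triples are adjusted. The parameter $q$ contributes $q\,e_0\wedge e_1\wedge e_n$ to the trivector. This accounts for the one generator in \eqref{eq:span} that comes from the short triple, and adjustments account for the others. Thus we can reach $\tau$. The number of triples is $\Gamma(n)+h=\Gamma(n+1)$. If $\binom{n+1}2$ is odd, then $n$ is even and the short triple has been kept.
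\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Renumber so that $c(a)=a$ for $a\leq m$. Lemma \ref{lem:systems} provides an abelian system of $\Gamma(m)$ triples with trivector $\mu_c(L)$. Regard it as a system on $k$ letters. Lemma \ref{lem:bands} turns it into a modification $(B,L')$ with $G_c$ abelian and $\mu_c(L')=\mu_c(L)$. It also gives a smooth cobordism of genus $\Gamma(m)$ from $L'$ to $U$ inside $(U\cup B)\times[0,1]$. The embedding of Proposition \ref{prop:transport} carries this to the cobordism we want.
\end{proof}

\subsection{Realising every genus}\label{sec:realise}

The next proposition completes the proof of Theorem \ref{mainthm}(3). To control the Alexander polynomial we use a theorem of Levine \cite{Le97}; see also \cite[Section 1]{MV01}. For an algebraically split $k$--component link, the coefficient of $z^{2k-2}$ in the Conway polynomial is
\begin{equation}\label{eq:levine}
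\det\Big(\sum_{l=1}^k\bar\mu_{ijl}\Big)_{1\leq i,j\leq k-1}.
\end{equation}
Let $\epsilon\colon\Z^k\to\Z$ be the sum of the coordinates. Up to sign, the matrix in \eqref{eq:levine} represents $\iota_\epsilon\mu(L)\in\Lambda^2\ker\epsilon$, where $\ker\epsilon$ is identified with $\Z^{k-1}$ by forgetting the last coordinate.

\begin{proposition}
Let $k\geq m^2$ be odd, and let $\lfloor m/2\rfloor\leq g\leq\Gamma(m)$. There is an algebraically split $k$--component link $L$ with $\Delta_L\neq0$ and $\gt(L)=\gs(L)=g$.
\end{proposition}

\begin{proof}
Write $\Gamma=\Gamma(m)$. We will build a chain of $\Gamma$ cobordisms of genus one from a weakly $m$--split link to a link with $\gt=\Gamma$.

\smallskip
\emph{Step 1: a congruence that forces the maximal genus.} Choose distinct primes $p_c$, one for each colouring $c$, such that the class $\tau_c$ of Lemma \ref{lem:full} is $c$--full over $\F_{p_c}$. Let $N$ be their product. Choose $\tau\in\Lambda^3\Z^k$ with $\tau\equiv\tau_c$ modulo $p_c$ for every $c$. We claim that every algebraically split link $L$ with $\mu(L)\equiv\tau$ modulo $N$ has $\gt(L)\geq\Gamma$.

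Suppose that there is a cobordism of genus $n<\Gamma$ from $L$ to a $c$--split link. Reduce the conclusions of Theorem \ref{thm:lower} and Lemma \ref{lem:rho}(3) modulo $p_c$, and write $\F=\F_{p_c}$. We find that $\sum_{j=1}^nu_j\wedge v_j\wedge w_j=0$, while the $2n$ elements $u_j\wedge v_j$, $u_j\wedge w_j$ span $\Lambda^2\F^m$. Thus $\binom m2\leq2n<2\Gamma$, which forces $m=4$ and $n=3$.

In that case the six elements form a basis, so each triple $u_j,v_j,w_j$ spans a hyperplane $V_j\subset\F^4$. Under $\Lambda^3\F^4\cong(\F^4)^*$, the product $u_j\wedge v_j\wedge w_j$ is a linear form with kernel $V_j$. The three forms sum to zero, so the $V_j$ contain a common plane $P$. All six elements then vanish in $\Lambda^2(\F^4/P)\neq0$. This contradiction proves the claim.

\smallskip
\emph{Step 2: a decomposition of $\tau$.} Fix a colouring $c$ with $c(a)=a$ for $a\leq m$, and write $\Z^k=H\oplus D$ with $D=\ker c$. Lemma \ref{lem:systems} expresses the $\Lambda^3H$--component of $\tau$ as $\sum_{j=1}^\Gamma e_{i_j}\wedge\bar y_j\wedge\bar z_j$. By \eqref{eq:span}, we can match the $(\Lambda^2H\otimes D)$--component as well by adding elements of $D$ to the $\bar y_j$ and $\bar z_j$. Hence there are $v_j,w_j\in\Z^k$ with
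\[\tau=\nu+\sum_{j=1}^\Gamma e_{i_j}\wedge v_j\wedge w_j,\qquad\nu\in\Z^k\wedge D\wedge D.\]

Choose a prime $q$ not dividing $N$, and a basis $f_1,\dots,f_{k-1}$ of $\ker\epsilon$ with $f_l\in D$ for $l\geq m$. Put $h=\lfloor m/2\rfloor$, so that $2h+1\geq m$. Change $v_j$, $w_j$ and $\nu$ by multiples of $N$, keeping $\nu$ in $\Z^k\wedge D\wedge D$, so that modulo $q$ we have
\[(v_j,w_j)\equiv\begin{cases}(f_{2j-1},f_{2j})&j\leq h,\\(0,0)&j>h,\end{cases}\qquad
\nu\equiv\sum_{j=h+1}^{(k-1)/2}e_1\wedge f_{2j-1}\wedge f_{2j}.\]
Set $\tau(n):=\nu+\sum_{j\leq n}e_{i_j}\wedge v_j\wedge w_j$. Then $\tau(\Gamma)\equiv\tau$ modulo $N$, and for $n\geq h$ we have
\begin{equation}\label{eq:sympl}
\iota_\epsilon\tau(n)\equiv\sum_{j=1}^{(k-1)/2}f_{2j-1}\wedge f_{2j}\pmod q.
\end{equation}

\smallskip
\emph{Step 3: the links.} Write $\nu$ as a sum of terms $e_i\wedge d\wedge d'$ with $d,d'\in D$. Lift each term to a triple $(x_i;y,z)$ with $y,z\in\ker(F_k\to F_m)$. Follow these triples by lifts of the $\Gamma$ terms $e_{i_j}\wedge v_j\wedge w_j$, and apply Lemma \ref{lem:bands}. Call the last $\Gamma+1$ links of the resulting sequence $J(0),\dots,J(\Gamma)$, so that $\mu(J(n))=\tau(n)$.

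The relators belonging to $J(0)$ die in $F_m$, so $J(0)$ is $c$--split. Hence $\gs(J(g))\leq g$. On the other hand, Step 1 gives
\[\Gamma\leq\gt(J(\Gamma))\leq(\Gamma-g)+\gt(J(g)).\]
So both genera of $L:=J(g)$ equal $g$. Since $g\geq h$, congruence \eqref{eq:sympl} shows that the determinant \eqref{eq:levine} is non-zero modulo $q$. Therefore $\Delta_L\neq0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:crossing}}

A collection of crossing changes on $U$ is a modification. The two tangles in one of its balls glue together to form a Hopf link. The corresponding relator therefore says that the meridians of the two strings commute.

\begin{proof}[Proof of the upper bound]
By Theorem \ref{thm:lower}, $L$ has a balanced colouring $c$. If $L$ is algebraically split with $m$ components, we can simply take $c$ to be the identity. Renumber so that $c(a)=a$ for $a\leq m$.

For $i<j$, let $A_{ij}$ be the standard pure braid on $k$ strands in which strand $j$ passes in front of the intermediate strands, clasps strand $i$, and returns. Given integers $n_{ijl}$, let $L'$ be the closure of
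\[\prod_{i<j\leq m}A_{ij}P_{ij}A_{ij}^{-1}P_{ij}^{-1},\qquad P_{ij}:=\prod_{j<l\leq m}A_{jl}^{\,n_{ijl}}.\]
This link is algebraically split. On the commutator subgroup of the pure braid group, the triple linking numbers of the closure are additive and invariant under conjugation. The closure of $[A_{ij},A_{jl}]$ has $\mu=\pm e_i\wedge e_j\wedge e_l$. Hence $\mu(L')=\sum\pm n_{ijl}\,e_i\wedge e_j\wedge e_l$, and we can arrange that $\mu_c(L')=\mu_c(L)$.

In each factor of the product, undo the displayed $A_{ij}$ and $A_{ij}^{-1}$ by one crossing change each. These $m(m-1)$ changes make every factor trivial, so they exhibit $L'$ as a modification of $U$. Place the base point in front of the diagram. Between consecutive factors, the Wirtinger generators of $\pi_1(Y_U)$ are then $x_1,\dots,x_k$, and the relator belonging to the initial $A_{ij}$ of a factor is $[x_i,x_j]$. Thus $G_c$ is abelian. By Proposition \ref{prop:transport}, $L$ differs from a $c$--split link by $m(m-1)$ crossing changes.
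\end{proof}

\begin{proof}[Proof of sharpness]
Let $k=2m^2$. Choose an algebraically split $k$--component link $L$ such that
\begin{equation}\label{eq:nonzero}
\sum_{p\in I,\ q\in I'}\bar\mu_{pqi}(L)\neq0
\end{equation}
for every index $i$ and all disjoint non-empty sets $I,I'$ of indices different from $i$. This is possible because these are finitely many non-zero linear forms in $\mu(L)$. Every colouring is balanced for $L$, so $\gt(L)$ is finite.

Suppose that fewer than $m(m-1)$ crossing changes turn $L$ into a $c$--split link $J$. For $a\neq b$ we have $\lk(L^a,L^b)=0=\lk(J^a,J^b)$, so the number of changes between colours $a$ and $b$ is even. It must therefore be zero for some pair $a\ne b$. At least three components take part in no change. Choose one of them, $L_i$, that is not all of $L^a$ or all of $L^b$. Delete every component outside $L^a\cup L^b\cup L_i$. Each remaining crossing change involves two strands of the same colour.

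For each link in the sequence, let $\psi$ be the homomorphism from its group to $\Z^3$ that records the linking numbers with colour $a$, with colour $b$, and with the $i$--th component. Every component has a unique longitude in $\ker\psi$. Filling along these longitudes gives a closed $3$--manifold with a map to $T^3$. Each crossing change is a $\pm1$--surgery on a circle in $\ker\psi$. Its trace is a bordism over $T^3$, so the degree of the map is the same for all links in the sequence.

For $L$ the degree is, up to sign, one of the sums \eqref{eq:nonzero}. For $J$ it is zero, because $\Sigma_a$ and $\Sigma_b$ close up to disjoint surfaces dual to the first two coordinates of $\psi$. This is a contradiction.
\end{proof}

\begin{thebibliography}{BDMV26}

\bibitem[AADG19]{AADG19}
J.~Amundsen, E.~Anderson, C.~W.~Davis and D.~Guyer, \emph{The C-complex clasp number of links}, arXiv:1907.12472.

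\bibitem[BDMV26]{BDMV26}
A.~Bosman, C.~W.~Davis, T.~Martin and K.~Vance, \emph{Gordian distance and clasper surgery for links}, arXiv:2605.03062.

\bibitem[Ca14]{Ca14}
A.~Cavallo, \emph{On the slice genus and some concordance invariants of links}, arXiv:1403.1153.

\bibitem[CGO01]{CGO01}
T.~Cochran, A.~Gerges and K.~Orr, \emph{Dehn surgery equivalence relations on 3-manifolds}, Math. Proc. Cambridge Philos. Soc. \textbf{131} (2001), 97--127.

\bibitem[CNT17]{CNT17}
A.~Conway, M.~Nagel and E.~Toffoli, \emph{Multivariable signatures, genus bounds and $0.5$--solvable cobordisms}, arXiv:1703.07540.

\bibitem[DNOP17]{DNOP17}
C.~W.~Davis, M.~Nagel, P.~Orson and M.~Powell, \emph{Triple linking numbers and surface systems}, arXiv:1709.08478.

\bibitem[FQ90]{FQ90}
M.~Freedman and F.~Quinn, \emph{Topology of 4-manifolds}, Princeton University Press, 1990.

\bibitem[FP14]{FP14}
S.~Friedl and M.~Powell, \emph{Cobordisms to weakly splittable links}, Proc. Amer. Math. Soc. \textbf{142} (2014), 703--712; arXiv:1112.3685.

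\bibitem[Gu72]{Gu72}
M.~Guti\'errez, \emph{Boundary links and an unlinking theorem}, Trans. Amer. Math. Soc. \textbf{171} (1972), 491--499.

\bibitem[IN13]{IN13}
T.~Ito and I.~Nakamura, \emph{On surface links whose link groups are abelian}, arXiv:1302.2290.

\bibitem[Le97]{Le97}
J.~Levine, \emph{The Conway polynomial of an algebraically split link}, in: Knots '96 (Tokyo), World Scientific, 1997, 23--29.

\bibitem[MV01]{MV01}
G.~Masbaum and A.~Vaintrob, \emph{Milnor numbers, spanning trees, and the Alexander--Conway polynomial}, arXiv:math/0111102.

\bibitem[Pa12]{Pa12}
J.~Pardon, \emph{The link concordance invariant from Lee homology}, Algebr. Geom. Topol. \textbf{12} (2012), 1081--1098.

\bibitem[Por80]{Por80}
R.~Porter, \emph{Milnor's $\bar\mu$-invariants and Massey products}, Trans. Amer. Math. Soc. \textbf{257} (1980), 39--71.

\bibitem[Pow16]{Pow16}
M.~Powell, \emph{The four genus of a link, Levine--Tristram signatures and satellites}, arXiv:1605.06833.

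\end{thebibliography}

\end{document}
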